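\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\runin}[1]{\medskip\noindent\textbf{\textsc{#1 }}}

\begin{document}

\title[A short proof of polynomial stability for a thin-film equation]{A short proof of global existence and polynomial stability for a doubly degenerate thin-film equation in the Taylor--Couette setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

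\begin{abstract}
We consider the fourth-order degenerate parabolic equation for the height of a shear-thinning power-law film that coats the inner cylinder in a two-phase Taylor--Couette flow. Lienstromberg and Vel\'azquez showed that nearly circular interfaces give rise to global positive weak solutions which approach a circle at a polynomial rate. The main difficulty is to control the centre of this circle.

We show that the speed of the centre is bounded by the rate at which the square root of the energy decreases. This holds already for Fourier--Galerkin approximations, and these converge strongly by a single monotonicity estimate. The outcome is a short proof with explicit constants, which also removes a logarithm from the bound for the centre.

In addition, we show that in the usual $H^1$-norm the decay estimate needs a constant factor which the original statement omits. The factor $3$ suffices, and no factor is needed in an equivalent norm.
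\end{abstract}

\maketitle

\section{Introduction}

This paper deals with global existence and large-time behaviour of positive weak solutions to
\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_t h+\partial_\theta\bigl(h^{\alpha+2}|\partial_\theta h+\partial_\theta^3h|^{\alpha-1}(\partial_\theta h+\partial_\theta^3h)\bigr)=0, & t>0,\ \theta\in S^1,\\
h(0,\cdot)=h_0, & \theta\in S^1,
\end{cases}
\end{equation}
where $S^1=\R/2\pi\Z$ and $\alpha>1$. The equation degenerates both at the zeros of $h$ and at those of $\partial_\theta h+\partial_\theta^3h$. It was derived in \cite{LPV} for two immiscible fluids between rotating cylinders, in a regime dominated by surface tension. The unknown $h$ is the rescaled thickness of a layer of power-law fluid on the inner cylinder. This fluid is shear-thickening for $\alpha<1$, Newtonian for $\alpha=1$ and shear-thinning for $\alpha>1$.

Positive combinations of $1$, $\cos\theta$ and $\sin\theta$ are steady states. They represent circular interfaces, and their Fourier modes $n=\pm1$ give the position of the centre. The energy of the problem does not see these modes. To prove stability, one therefore has to rule out that the circle drifts until it touches the cylinder. This was achieved by Lienstromberg and Vel\'azquez \cite{LV}, and our aim is a short, self-contained proof of their main theorem.

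\runin{Notation.}
Functions are real-valued. We write $\bar v$ for the mean of $v$ over $S^1$ and
\begin{equation*}
v(\theta)=\bar v+\sum_{n\neq0}v_ne^{in\theta},\qquad
\|v\|_{H^1(S^1)}^2=\int_{S^1}\bigl(v^2+|\partial_\theta v|^2\bigr)\,d\theta .
\end{equation*}
The orthogonal projection onto the modes $|n|\le N$ is denoted by $P_N$, and $Q_T=(0,T)\times S^1$ for $0<T\le\infty$. Statements from \cite{LV} are quoted and numbered as in the arXiv version.

\subsection{Known results for $0<\alpha\le1$}
Pernas-Casta\~no and Vel\'azquez \cite{PV} treat the Newtonian case by centre manifold theory and obtain exponential convergence to the family of circles. Together with Lienstromberg they prove in \cite{LPV} that positive weak solutions exist locally in time, and that for $0<\alpha<1$ nearly circular interfaces become circular in finite time.

\subsection{Known results in the shear-thinning case $\alpha>1$}
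For initial values within distance $\eps$ of a positive constant in $H^1(S^1)$, \cite[Theorem 2.4]{LV} provides a global positive weak solution. It tends to a circle at rate $t^{-1/(\alpha-1)}$, and the limiting centre is of size $O(\eps\log(1/\eps))$. The proof has the following parts.
\begin{itemize}
\item A regularised problem is solved by analytic semigroup theory.
\item The energy $E$ and its dissipation $J=-\frac{d}{dt}E$ satisfy $E\le CJ^{2/(\alpha+1)}$, which gives the decay of the modes $|n|\ge2$.
\item The modes $n=\pm1$ are controlled through weighted interpolation inequalities, an interior regularity theorem, an iteration on decay exponents and a sum over dyadic time intervals.
\item The regularisation is removed by means of Littlewood--Paley theory, a compactness theorem of Aubin--Lions type, a chain rule for weak solutions and Minty's trick.
\end{itemize}
The closest later work is that of Jansen, Lienstromberg and Nik \cite{JLN} on films over a flat bottom. They use energy methods throughout, interpret the inequality between $E$ and $J$ as a {\L}ojasiewicz--Simon inequality, and bound local time integrals of the dissipation by the energy at an earlier time. Their solutions are again built by regularisation, semigroup theory and continuation. In the flat geometry the mass determines the limit, so there is no centre to control. On the circle, a dissipation bound of their type could replace the regularity theorem, but its contributions would still have to be summed over time intervals.

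\subsection{Main results of the paper}
Our proof has two steps.
\begin{itemize}
\item \emph{One differential inequality gives all a-priori bounds.} If the mobility $h^{\alpha+2}$ is comparable to a constant, then at each instant
\begin{equation}\label{eq:idea}
|h_{\pm1}'|\le CJ^{\frac{\alpha}{\alpha+1}}=C\frac{J}{J^{1/(\alpha+1)}}\le C\frac{J}{\sqrt E}=-2C\frac{d}{dt}\sqrt E .
\end{equation}
Hence the path of the centre after time $t$ has length at most $C\sqrt{E(t)}$. Positivity, convergence and the rate all follow, and the limiting centre is of size $O(\eps)$.
\item \emph{One comparison estimate gives the solution.} Inequality \eqref{eq:idea} holds for the Fourier--Galerkin system, which is an ordinary differential equation. The energy of the difference of two Galerkin solutions then yields strong convergence in the full solution space. Continuity in $H^1(S^1)$, the form of the flux and the energy identity are simply inherited by the limit.
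\end{itemize}
Beyond elementary analysis, we use only M.~Riesz's theorem on the $L_r$-convergence of Fourier series.

The energy identity, the inequality between $E$ and $J$ and the resulting decay of $E$ come from \cite{LPV,LV}; we prove them again in a few lines. Bounding the length of a trajectory by differentiating a power of the energy is the classical argument of {\L}ojasiewicz \cite{Loj}, carried over to partial differential equations by Simon \cite{Simon}. The combination of Galerkin's method with monotonicity is also classical \cite{Lions}. Our contribution is to observe that {\L}ojasiewicz's argument controls the centre in \eqref{eq:PDE}, and that it does so at the Galerkin level.

\runin{Related results.}
Ansini and Giacomelli \cite{AG} construct global non-negative solutions for shear-thinning films over a flat bottom, using a Galerkin approximation within a two-step regularisation. A gradient-flow construction is given in \cite{GJL}, and strong solutions with a contact line are studied in \cite{GLN}. For convergence to equilibrium of a Newtonian film on a cylinder we refer to \cite{BCS}.

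\subsection{Outline of the paper}
Section \ref{sec:main} collects some elementary inequalities and states the theorem. The Galerkin problem is analysed in Section \ref{sec:galerkin}, the limit is taken in Section \ref{sec:limit}, and the proof is completed in Section \ref{sec:asymptotics}. Section \ref{sec:constant} is not part of the proof. It shows that the constant factor in our $H^1$-estimate cannot be dropped.

\section{Global weak solutions and convergence to a circle -- The main result}\label{sec:main}

\runin{Definitions and elementary inequalities.}
We fix $\alpha>1$ and put
\begin{equation*}
p=\alpha+1,\qquad q=\frac{\alpha+1}{\alpha},\qquad \psi(s)=|s|^{\alpha-1}s,\qquad \Lcal=\partial_\theta+\partial_\theta^3 .
\end{equation*}
Thus $(\Lcal v)_n=in(1-n^2)v_n$. Solutions are sought in the Banach spaces
\begin{equation*}
X_T=C\bigl([0,T];H^1(S^1)\bigr)\cap L_p\bigl((0,T);W^3_p(S^1)\bigr),\qquad 0<T<\infty,
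\end{equation*}
and are understood as in \cite[Definition 2.1 and Theorem 6.1]{LV}.

\begin{definition}\label{def:weak}
A positive function $h$ with $h(0)=h_0$ is a global positive weak solution to \eqref{eq:PDE} if, for every finite $T>0$, we have $h\in X_T$, $\partial_th\in L_q\bigl((0,T);(W^1_p(S^1))'\bigr)$ and
\begin{equation*}
\int_0^T\langle\partial_th,\varphi\rangle\,dt=\int_{Q_T}h^{\alpha+2}\psi(\Lcal h)\,\partial_\theta\varphi\,d\theta\,dt
\qquad\text{for all }\varphi\in L_p\bigl((0,T);W^1_p(S^1)\bigr).
\end{equation*}
\end{definition}

The \textbf{energy} of $v\in H^1(S^1)$ is
\begin{equation*}
E[v]=\pi\bar v^2+\frac12\int_{S^1}\bigl(|\partial_\theta v|^2-v^2\bigr)\,d\theta=\pi\sum_{|n|\ge2}(n^2-1)|v_n|^2 .
\end{equation*}
It defines a seminorm $\rho$ and an equivalent norm $\|\cdot\|_*$ on $H^1(S^1)$ by
\begin{equation*}
\rho[v]=\sqrt{2E[v]},\qquad \|v\|_*=\max\bigl\{|\bar v|,\,2|v_1|,\,\rho[v]\bigr\}.
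\end{equation*}

\begin{lemma}\label{lem:fourier}
Let $v\in H^1(S^1)$ with $\bar v=0$. Then
\begin{align}
&\|v\|_*\le\|v\|_{H^1(S^1)}\le3\|v\|_*,\label{eq:norms}\\
&\|v-P_Kv\|_{L_\infty(S^1)}\le K^{-1/2}\rho[v],\qquad K\ge1.\label{eq:tail}
\end{align}
If moreover $v\in W^3_p(S^1)$, then, with $C$ depending only on $\alpha$,
\begin{align}
&\rho[v]\le\frac34\Bigl(\frac1{2\pi}\int_{S^1}|\Lcal v|^p\,d\theta\Bigr)^{1/p},\label{eq:coercive}\\
&\|v\|_{W^3_p(S^1)}\le C\bigl(|v_1|+\|\Lcal v\|_{L_p(S^1)}\bigr).\label{eq:elliptic}
\end{align}
\end{lemma}

\begin{proof}
We have $\|v\|_{H^1}^2=8\pi|v_1|^2+2\pi\sum_{|n|\ge2}(n^2+1)|v_n|^2$. This gives \eqref{eq:norms}, since $n^2+1\le\frac53(n^2-1)$ for $|n|\ge2$ and $2\pi+\frac53<9$. Estimate \eqref{eq:tail} follows from the Cauchy--Schwarz inequality and $\sum_{|n|>K}(n^2-1)^{-1}\le2/K$.

Since $n^2(n^2-1)\ge12$ for $|n|\ge2$, Parseval's identity yields
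\begin{equation*}
\rho[v]^2\le\frac{\pi}{6}\sum_{|n|\ge2}n^2(n^2-1)^2|v_n|^2=\frac\pi6\cdot\frac1{2\pi}\int_{S^1}|\Lcal v|^2\,d\theta .
\end{equation*}
Now \eqref{eq:coercive} follows from H\"older's inequality and $\frac\pi6<\frac9{16}$. Finally,
\begin{equation*}
\|\partial_\theta v\|_{L_\infty}\le2|v_1|+\sum_{|n|\ge2}\frac{|(\Lcal v)_n|}{n^2-1}\le2|v_1|+C\|\Lcal v\|_{L_p}.
\end{equation*}
This also bounds $\partial_\theta^3v=\Lcal v-\partial_\theta v$ in $L_p$. As $v$ and $\partial_\theta^2v$ have mean zero, Poincar\'e's inequality gives \eqref{eq:elliptic}.
\end{proof}

We need two facts about $\psi$. Both come from the formula $\psi(x)-\psi(y)=\alpha\int_y^x|s|^{\alpha-1}ds$. First, $|\psi(x)-\psi(y)|\le\alpha(|x|+|y|)^{\alpha-1}|x-y|$, so that by H\"older's inequality
\begin{equation}\label{eq:continuous}
\psi\colon L_p(Q_T)\longrightarrow L_q(Q_T)\quad\text{is continuous.}
\end{equation}
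Second, among intervals of a given length the integral is smallest for the one centred at $0$. Hence $|\psi(x)-\psi(y)|\ge2^{1-\alpha}|x-y|^\alpha$. Writing $a\psi(x)-b\psi(y)=a(\psi(x)-\psi(y))+(a-b)\psi(y)$, we obtain
\begin{equation}\label{eq:monotone}
\bigl(a\psi(x)-b\psi(y)\bigr)(x-y)\ge2^{1-\alpha}a\,|x-y|^p-|a-b|\,(|x|+|y|)^p,\qquad a,b>0,\ x,y\in\R .
\end{equation}

Finally, \textbf{Riesz's theorem} \cite{Riesz} states that for $1<r<\infty$ the projections $P_N$ are uniformly bounded on $L_r(S^1)$, and that $P_Nv\to v$ in $L_r(S^1)$ for each $v\in L_r(S^1)$. By dominated convergence the same is true in $L_r(Q_T)$.

\runin{Stability of steady states.}
The kernel of $\Lcal$ consists of the modes $|n|\le1$. Its elements with mean $\bar h_0$ are
\begin{equation}\label{eq:circle}
\bar h_\infty(\theta)=\bar h_0+\xi_{-1}e^{-i\theta}+\xi_1e^{i\theta},\qquad \xi_{-1}=\overline{\xi_1}\in\C,
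\end{equation}
and those which are positive are steady states of \eqref{eq:PDE}. Given $\bar h_0>0$, we set
\begin{equation}\label{eq:constants}
\eps_0=\frac{\bar h_0}{4(\alpha+2)},\qquad C_2=4(\alpha-1)\bar h_0^{\alpha+2},\qquad
\Lambda_\eps(t)=\frac{\eps}{\bigl(1+C_2\eps^{\alpha-1}t\bigr)^{\frac1{\alpha-1}}}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha>1$, $\bar h_0>0$ and $\eps\in(0,\eps_0)$. Let $h_0\in H^1(S^1)$ have mean $\bar h_0$ and satisfy
\begin{equation*}
\|h_0-\bar h_0\|_{H^1(S^1)}\le\eps,\qquad\text{or merely}\qquad\|h_0-\bar h_0\|_*\le\eps .
\end{equation*}
Then \eqref{eq:PDE} has a global positive weak solution $h\in C\bigl([0,\infty);H^1(S^1)\bigr)$ with $|h-\bar h_0|\le2\eps$ and the following properties.
\begin{itemize}
\item[(i)] The limits $\xi_{\pm1}=\lim_{t\to\infty}h_{\pm1}(t)$ exist and $|\xi_{\pm1}|\le\eps$. As $t\to\infty$, $h(t)$ converges in $H^1(S^1)$ to the corresponding steady state $\bar h_\infty$ in \eqref{eq:circle}.
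\item[(ii)] For all $t\ge0$,
\begin{equation*}
\|h(t)-\bar h_\infty\|_*\le\Lambda_\eps(t)\qquad\text{and}\qquad\|h(t)-\bar h_\infty\|_{H^1(S^1)}\le3\Lambda_\eps(t).
\end{equation*}
\item[(iii)] We have $h-\bar h_\infty\in L_p\bigl((0,\infty);W^3_p(S^1)\bigr)$ and $\partial_th\in L_q\bigl((0,\infty);(W^1_p(S^1))'\bigr)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:comparison}
This is \cite[Theorem 2.4]{LV}, with the bound $C_1\eps(1+\log(\eps^{1-\alpha}))$ for $|\xi_{\pm1}|$ improved to $\eps$. The wording differs in three further places, in each case by necessity.
\begin{itemize}
\item[(a)] In \cite{LV}, part (ii) is printed with no constant in front of $\Lambda_\eps$, although the estimate behind it, \cite[Theorem 3.5]{LV}, carries one. Theorem \ref{thm:main} gives the printed inequality when $H^1(S^1)$ is normed by $\|\cdot\|_*$. For the usual norm the printed inequality is false near $t=0$, see Proposition \ref{prop:constant}. It does follow from (ii), with $C_2/(2\cdot3^{\alpha-1})$ in place of $C_2$, as soon as $C_2\eps^{\alpha-1}t\ge2\cdot3^{\alpha-1}$.
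\item[(b)] A function with constant positive mean cannot lie in $L_p\bigl((0,\infty);W^3_p(S^1)\bigr)$. The integrability stated in \cite{LV} must therefore be read locally in time, or for $h-\bar h_\infty$. We prove both. Likewise, $\xi_{\pm1}$ are limits of Fourier coefficients, so they are complex conjugate and need not be real.
\item[(c)] We display the dependence of $\eps_0$ and $C_2$ on $\bar h_0$, which is suppressed in \cite{LV}. It is dictated by the invariance of the equation under $h\mapsto\lambda h(\lambda^{2\alpha+1}t,\theta)$. For $\bar h_0=1$ all constants depend on $\alpha$ alone.
\end{itemize}
\end{remark}

The hypotheses of Theorem \ref{thm:main} are in force throughout Sections \ref{sec:galerkin}--\ref{sec:asymptotics}.

\section{The Galerkin problem -- Decay of the energy and control of the modes $h_{\pm1}$}\label{sec:galerkin}

In this section we make \eqref{eq:idea} precise for a finite-dimensional approximation of \eqref{eq:PDE}. Put $\mu=\bar h_0^{\alpha+2}$. Let $m(s)=s^{\alpha+2}$ for $|s-\bar h_0|\le2\eps_0$, and extend $m$ continuously to $\R$ by constants. Then $m$ is Lipschitz continuous and
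\begin{equation*}
\frac\mu2\le m(s)\le2\mu,\qquad s\in\R,
\end{equation*}
because $(1-\frac1{2k})^k\ge\frac12$ and $(1+\frac1{2k})^k\le\sqrt e$ for $k=\alpha+2$. For $N\ge2$, the \textbf{Galerkin problem} is
\begin{equation}\label{eq:galerkin}\tag{$G_N$}
\partial_th^N+\partial_\theta P_Nj^N=0,\qquad j^N=m(h^N)\,\psi(\Lcal h^N),\qquad h^N(0)=P_Nh_0 .
\end{equation}
This is an ordinary differential equation in the space of trigonometric polynomials of degree at most $N$. Its right-hand side is locally Lipschitz continuous, so it has a unique maximal $C^1$-solution. The mean of this solution equals $\bar h_0$ at all times.

\begin{theorem}[Uniform estimates for \eqref{eq:galerkin}]\label{thm:galerkin}
The solution $h^N$ exists on $[0,\infty)$. For $0\le s\le t$ it satisfies
\begin{align}
&2|h^N_1(t)-h^N_1(s)|\le\rho[h^N(s)]-\rho[h^N(t)],\label{eq:length}\\
&\rho[h^N(t)]\le\Lambda_\eps(t),\label{eq:decay}\\
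&\|h^N(t)-\bar h_0\|_{L_\infty(S^1)}\le2\eps,\label{eq:sup}\\
&\int_{Q_t}|\Lcal h^N|^p\le\eps^2/\mu .\label{eq:dissipation}
\end{align}
\end{theorem}

The proof starts from the following identity, which we shall also apply to differences of solutions.

\begin{lemma}[Energy identity]\label{lem:energy}
Let $v(t)$ and $f(t)$ be trigonometric polynomials of degree at most $N$. If $v$ is absolutely continuous in time and $\partial_tv+\partial_\theta f=0$, then
\begin{equation*}
\frac{d}{dt}E[v]=-\int_{S^1}f\,\Lcal v\,d\theta .
\end{equation*}
\end{lemma}

\begin{proof}
Since $\bar v$ is constant, $\frac{d}{dt}E[v]=-\int_{S^1}(v+\partial_\theta^2v)\,\partial_tv\,d\theta=\int_{S^1}(v+\partial_\theta^2v)\,\partial_\theta f\,d\theta$. It remains to integrate by parts.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:galerkin}}]
We work on the maximal interval of existence and write
\begin{equation*}
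\rho(t)=\rho[h^N(t)],\qquad W(t)=\Bigl(\frac1{2\pi}\int_{S^1}|\Lcal h^N(t)|^p\,d\theta\Bigr)^{1/p}.
\end{equation*}
By assumption, $\rho(0)\le\eps$ and $2|h_1^N(0)|\le\eps$.

\noindent(i) As $P_N\Lcal h^N=\Lcal h^N$, Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:energy}
\frac{d}{dt}\frac{\rho^2}{2}=-\int_{S^1}m(h^N)|\Lcal h^N|^p\,d\theta\le-\pi\mu W^{\alpha+1}.
\end{equation}
Integration yields \eqref{eq:dissipation}. Moreover, if $\rho$ vanishes at some time, then from that time on $\rho=0$, $\Lcal h^N=0$ and $h^N$ is stationary. By continuity it is thus enough to prove \eqref{eq:length} and \eqref{eq:decay} on the interval where $\rho>0$.

\noindent(ii) The equation for the first mode is $(h_1^N)'=-ij_1^N$. Hence, by H\"older's inequality,
\begin{equation*}
|(h_1^N)'|\le\frac{2\mu}{2\pi}\int_{S^1}|\Lcal h^N|^\alpha\,d\theta\le2\mu W^\alpha .
\end{equation*}
We divide \eqref{eq:energy} by $\rho$ and use that $\rho\le\frac34W$ by \eqref{eq:coercive}. This gives the key inequality
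\begin{equation}\label{eq:key}
-\rho'\ \ge\ 4\mu W^\alpha\ \ge\ \max\bigl\{2|(h_1^N)'|,\ 4\mu\rho^\alpha\bigr\}.
\end{equation}
The first lower bound integrates to \eqref{eq:length}. The second says that $(\rho^{1-\alpha})'\ge C_2$. Hence $\rho(t)^{1-\alpha}\ge\eps^{1-\alpha}+C_2t$, which is \eqref{eq:decay}.

\noindent(iii) By \eqref{eq:tail} with $K=1$ and \eqref{eq:length} with $s=0$,
\begin{equation*}
\|h^N(t)-\bar h_0\|_{L_\infty(S^1)}\le2|h_1^N(t)|+\rho(t)\le2|h_1^N(0)|+\rho(0)\le2\eps .
\end{equation*}
This is \eqref{eq:sup}. In particular, $h^N$ stays bounded and is therefore global.
\end{proof}

\section{The limit $N\to\infty$. Global solutions to \eqref{eq:PDE}}\label{sec:limit}

We now show that a subsequence of the Galerkin solutions converges strongly, so that the equation and the estimates pass to the limit. In this section the constants $c,C>0$ depend only on $\alpha$ and $\bar h_0$.

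\begin{theorem}[Global existence]\label{thm:existence}
Problem \eqref{eq:PDE} has a global positive weak solution $h$ with mean $\bar h_0$ for which \eqref{eq:length}--\eqref{eq:dissipation} hold with $h$ in place of $h^N$. Moreover,
\begin{equation*}
E[h(t)]+\int_{Q_t}h^{\alpha+2}|\Lcal h|^p=E[h_0]\qquad\text{for all }t\ge0 .
\end{equation*}
\end{theorem}

\begin{lemma}[Strong convergence]\label{lem:convergence}
There are a function $h$ and a subsequence along which $h^N\to h$ in $X_T$ for every finite $T>0$.
\end{lemma}

\begin{proof}
(i) \emph{Choice of the subsequence.} Put $w^N=\Lcal h^N$. By \eqref{eq:dissipation},
\begin{equation}\label{eq:bounds}
\|w^N\|_{L_p(Q_\infty)}+\|j^N\|_{L_q(Q_\infty)}\le C .
\end{equation}
For $0<|n|\le N$ we have $(h^N_n)'=-inj^N_n$, and hence $|h_n^N(t)-h_n^N(s)|\le C|n|\,|t-s|^{1/p}$. The modes are bounded by \eqref{eq:sup}. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which every mode converges locally uniformly on $[0,\infty)$. By \eqref{eq:tail} and \eqref{eq:decay}, the modes $|n|>K$ contribute at most $\eps K^{-1/2}$ to $h^N$. Thus $h^N$ converges to some $h$ uniformly on $[0,T]\times S^1$ for every finite $T$. By \eqref{eq:bounds} we may also assume that $w^N\rightharpoonup w$ weakly in $L_p(Q_\infty)$. All indices below belong to this subsequence.

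\noindent(ii) \emph{Comparison of two approximations.} Let $N>M$. We apply Lemma \ref{lem:energy} with $v=h^N-h^M$ and $f=P_Nj^N-P_Mj^M$. Since the projections are symmetric and $P_Mw^M=w^M$, we find
\begin{equation*}
\frac{d}{dt}E[h^N-h^M]=-\int_{S^1}(j^N-j^M)(w^N-w^M)\,d\theta-\int_{S^1}j^M\,(w^N-P_Mw^N)\,d\theta .
\end{equation*}
We integrate up to a time $t\le T$ and use \eqref{eq:monotone} with $a=m(h^N)$ and $b=m(h^M)$. In view of \eqref{eq:bounds} and the Lipschitz continuity of $m$, this gives
\begin{equation*}
\begin{split}
&E[h^N(t)-h^M(t)]+c\int_{Q_t}|w^N-w^M|^p\\
&\qquad\le E[h_0-P_Mh_0]+C\|h^N-h^M\|_{L_\infty(Q_T)}-\int_{Q_t}j^M\,(w^N-P_Mw^N).
\end{split}
\end{equation*}
Let $N\to\infty$ with $M$ and $t$ fixed. On the left we use Fatou's lemma for the series defining $E$ and the weak lower semicontinuity of the norm. The last integral is a bounded linear functional of $w^N$, so it tends to $\int_{Q_t}j^M(w-P_Mw)$. By H\"older's inequality and \eqref{eq:bounds} we arrive at
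\begin{equation}\label{eq:comparison}
\begin{split}
&E[h(t)-h^M(t)]+c\int_{Q_t}|w-w^M|^p\\
&\qquad\le E[h_0-P_Mh_0]+C\|h-h^M\|_{L_\infty(Q_T)}+C\|w-P_Mw\|_{L_p(Q_T)}.
\end{split}
\end{equation}

\noindent(iii) \emph{Conclusion.} The right-hand side of \eqref{eq:comparison} is independent of $t\in[0,T]$. It tends to zero as $M\to\infty$, by $h_0\in H^1(S^1)$, step (i) and Riesz's theorem. Since also $h_1^M\to h_1$ uniformly on $[0,T]$, \eqref{eq:norms} shows that $h^M\to h$ in $C([0,T];H^1(S^1))$, and \eqref{eq:elliptic} shows that $(h^M)$ is a Cauchy sequence in $L_p((0,T);W^3_p(S^1))$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:existence}}]
Let $h$ be as in Lemma \ref{lem:convergence}. Then $h(0)=h_0$, and convergence in $X_T$ preserves the mean, the estimates \eqref{eq:length}--\eqref{eq:dissipation} and the time integral of the identity in \eqref{eq:energy}. In particular, $|h-\bar h_0|\le2\eps<2\eps_0$, so that $h>0$ and $m(h)=h^{\alpha+2}$.

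By \eqref{eq:continuous} and the uniform convergence of $m(h^N)$, we have $j^N\to j=h^{\alpha+2}\psi(\Lcal h)$ in $L_q(Q_T)$. By Riesz's theorem, $P_Nj^N\to j$ as well. Therefore \eqref{eq:galerkin} turns into
\begin{equation*}
\partial_th=-\partial_\theta j\qquad\text{in }L_q\bigl((0,T);(W^1_p(S^1))'\bigr),
\end{equation*}
which is the weak formulation in Definition \ref{def:weak}.
\end{proof}

\section{Long-time asymptotics -- Convergence to a circle}\label{sec:asymptotics}

It remains to read off the behaviour for large times from the estimates already obtained.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $h$ be the solution from Theorem \ref{thm:existence}. By \eqref{eq:length} and \eqref{eq:decay}, we have $2|h_1(t)-h_1(s)|\le\rho[h(s)]\le\Lambda_\eps(s)$ for $t\ge s$. Hence $h_1(t)$ has a limit $\xi_1$, its conjugate $h_{-1}(t)$ tends to $\xi_{-1}=\overline{\xi_1}$, and
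\begin{equation}\label{eq:centre}
2|h_1(t)-\xi_1|\le\rho[h(t)],\qquad t\ge0 .
\end{equation}
For $t=0$ this gives $|\xi_{\pm1}|\le|h_1(0)|+\frac12\rho[h_0]\le\eps$. The difference $h(t)-\bar h_\infty$ has mean zero, first mode $h_1(t)-\xi_1$ and the same energy as $h(t)$. Thus, by \eqref{eq:centre},
\begin{equation*}
\|h(t)-\bar h_\infty\|_*=\rho[h(t)]\le\Lambda_\eps(t).
\end{equation*}
Together with \eqref{eq:norms}, this proves (i) and (ii).

Finally, \eqref{eq:elliptic}, \eqref{eq:centre} and \eqref{eq:coercive} give $\|h(t)-\bar h_\infty\|_{W^3_p(S^1)}\le C\|\Lcal h(t)\|_{L_p(S^1)}$ for almost every $t$. By \eqref{eq:dissipation} we have $\Lcal h\in L_p(Q_\infty)$, and so $h^{\alpha+2}\psi(\Lcal h)\in L_q(Q_\infty)$. This proves (iii).
\end{proof}

\section{The constant factor in the decay estimate}\label{sec:constant}

We close by justifying Remark \ref{rem:comparison}(a). Without a factor in front of $\Lambda_\eps$, the $H^1$-estimate would force an initially centred interface to have a centred limit. We show that this cannot hold for all small data.

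\begin{proposition}\label{prop:constant}
Let $\alpha>1$ and $\bar h_0=1$. There are no constants $\eps_1,\kappa>0$ with the following property: whenever $\eps\in(0,\eps_1)$ and $h_0$ has mean $1$ with $\|h_0-1\|_{H^1(S^1)}\le\eps$, some global positive weak solution $h$ to \eqref{eq:PDE} and some $\bar h_\infty$ of the form \eqref{eq:circle} satisfy
\begin{equation}\label{eq:false}
\|h(t)-\bar h_\infty\|_{H^1(S^1)}\le\eps\bigl(1+\kappa\eps^{\alpha-1}t\bigr)^{-\frac1{\alpha-1}},\qquad t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that such constants exist, and let $Y=\{g\in H^1(S^1);\ \bar g=g_1=0\}$.

\noindent(i) \emph{The equation with constant mobility.} If $v\in X_T$, $f\in L_q(Q_T)$ and $\partial_tv+\partial_\theta f=0$ in the sense of distributions, then
\begin{equation}\label{eq:chain}
E[v(t)]-E[v(0)]=-\int_{Q_t}f\,\Lcal v,\qquad 0\le t\le T .
\end{equation}
To see this, apply Lemma \ref{lem:energy} to $P_Nv$ and $P_Nf$ and use Riesz's theorem. We consider solutions to
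\begin{equation}\label{eq:model}
\partial_tu+\partial_\theta\psi(\Lcal u)=0
\end{equation}
that lie in $X_T$ for all $T$. They are determined by their initial values. Indeed, if $u(0)=\tilde u(0)$, then \eqref{eq:chain} and \eqref{eq:monotone} give $\Lcal u=\Lcal\tilde u$, and hence $\partial_t(u-\tilde u)=0$.

\noindent(ii) \emph{For $g\in Y$, the solution to \eqref{eq:model} with $u(0)=g$ exists and tends to zero.} We may assume that $\gamma=\|g\|_{H^1}>0$. For small $\delta>0$, let $h^\delta$ be a solution with initial value $1+\delta g$ that satisfies \eqref{eq:false} with $\eps=\delta\gamma$. Letting $t\to0$ in \eqref{eq:false}, we find $\eps^2+8\pi|\xi_1|^2\le\eps^2$, so that $\bar h_\infty=1$. Therefore $u^\delta(t)=\delta^{-1}\bigl(h^\delta(\delta^{1-\alpha}t)-1\bigr)$ satisfies $u^\delta(0)=g$ and
\begin{equation}\label{eq:rescaled}
\partial_tu^\delta+\partial_\theta\bigl(a^\delta\psi(\Lcal u^\delta)\bigr)=0,\qquad
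\|u^\delta(t)\|_{H^1}\le\gamma\bigl(1+\kappa\gamma^{\alpha-1}t\bigr)^{-\frac1{\alpha-1}},
\end{equation}
where $a^\delta=(1+\delta u^\delta)^{\alpha+2}\to1$ uniformly as $\delta\to0$. By \eqref{eq:chain}, $\Lcal u^\delta$ is bounded in $L_p(Q_\infty)$. Applying \eqref{eq:chain} and \eqref{eq:monotone} to a difference, we obtain
\begin{equation*}
\sup_{t\ge0}E[u^\delta(t)-u^{\eta}(t)]+\int_{Q_\infty}|\Lcal u^\delta-\Lcal u^{\eta}|^p\le C\|a^\delta-a^{\eta}\|_{L_\infty(Q_\infty)}\longrightarrow0\qquad\text{as }\delta,\eta\to0 .
\end{equation*}
By \eqref{eq:continuous} the fluxes converge in $L_q(Q_T)$, so the modes $u_1^\delta$ converge uniformly on $[0,T]$. By \eqref{eq:norms} and \eqref{eq:elliptic}, $u^\delta$ converges in every $X_T$. The limit solves \eqref{eq:model} and inherits the decay in \eqref{eq:rescaled}.

\noindent(iii) \emph{The first mode of this solution vanishes.} Fix $s\ge0$. The function $u(s+\cdot)-P_1u(s)$ solves \eqref{eq:model} with initial value in $Y$. By (i) and (ii), both this function and $u$ tend to zero. Hence $u_1(s)=0$ for all $s$, and the equation for $u_1$ yields
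\begin{equation}\label{eq:noflux}
\int_{Q_t}\psi(\Lcal u)\cos\theta=0,\qquad t>0 .
\end{equation}

\noindent(iv) \emph{The limit $t\to0$.} Let $g\in Y$ be smooth and put $v=u-g$. By \eqref{eq:chain}, $\int_{Q_t}\psi(\Lcal u)\Lcal v=-E[v(t)]\le0$. For any $\zeta\in C^\infty(S^1)$, \eqref{eq:monotone} and integration by parts then give
\begin{equation*}
2^{1-\alpha}\int_{Q_t}|\Lcal v|^p\le-\int_{Q_t}\psi(\Lcal g)\,\Lcal v=\int_{Q_t}\bigl(\zeta-\psi(\Lcal g)\bigr)\Lcal v+\int_{Q_t}v\,\Lcal\zeta .
\end{equation*}
We have $v(t)\to0$ in $H^1(S^1)$ as $t\to0$. Young's inequality therefore implies
\begin{equation*}
\limsup_{t\to0}\frac1t\int_{Q_t}|\Lcal v|^p\le C\|\zeta-\psi(\Lcal g)\|_{L_q(S^1)}^q ,
\end{equation*}
with $C$ depending only on $\alpha$. As $\zeta$ is arbitrary, the left-hand side is zero. In other words, the functions $(\tau,\theta)\mapsto\Lcal u(t\tau,\theta)$ converge to $\Lcal g$ in $L_p(Q_1)$. From \eqref{eq:noflux} and \eqref{eq:continuous} we conclude that
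\begin{equation}\label{eq:absurd}
\int_{S^1}\psi(\Lcal g)\cos\theta\,d\theta=0\qquad\text{for all smooth }g\in Y .
\end{equation}

\noindent(v) \emph{Contradiction.} Choose $g=-\frac16\sin2\theta-\frac\lambda{24}\sin3\theta$, so that $\Lcal g=\cos2\theta+\lambda\cos3\theta$. Differentiating \eqref{eq:absurd} at $\lambda=0$, we obtain
\begin{equation*}
\int_{S^1}|\cos2\theta|^{\alpha-1}(\cos2\theta+\cos4\theta)\,d\theta=0 .
\end{equation*}
The term with $\cos2\theta$ integrates to zero, as the shift $\theta\mapsto\theta+\pi/2$ shows. Since $\cos4\theta=2\cos^22\theta-1$ has mean zero, the other term equals
\begin{equation*}
\int_{S^1}\Bigl(|\cos2\theta|^{\alpha-1}-2^{-\frac{\alpha-1}2}\Bigr)\bigl(2\cos^22\theta-1\bigr)\,d\theta .
\end{equation*}
The two factors have the same sign and vanish at finitely many points only. The integral is thus positive, a contradiction.
\end{proof}

\begin{thebibliography}{99}

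\bibitem{AG}
L.~Ansini and L.~Giacomelli, \emph{Doubly nonlinear thin-film equations in one space dimension}, Arch. Ration. Mech. Anal. \textbf{173} (2004), 89--131.

\bibitem{BCS}
A.~Burchard, M.~Chugunova and B.~K. Stephens, \emph{Convergence to equilibrium for a thin film equation on a cylindrical surface}, arXiv:1011.2108.

\bibitem{GJL}
P.~Gladbach, J.~Jansen and C.~Lienstromberg, \emph{Non-Newtonian thin-film equations: global existence of solutions, gradient-flow structure and guaranteed lift-off}, arXiv:2301.10300.

\bibitem{GLN}
M.~V. Gnann, C.~Lienstromberg and K.~Nik, \emph{Strong solutions and stability for a thin-film equation of shear-thinning fluids with contact line in partial wetting}, arXiv:2604.22590.

\bibitem{JLN}
J.~Jansen, C.~Lienstromberg and K.~Nik, \emph{Long-time behaviour and stability for quasilinear doubly degenerate parabolic equations of higher order}, SIAM J. Math. Anal. \textbf{55} (2023); arXiv:2204.08231.

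\bibitem{LPV}
C.~Lienstromberg, T.~Pernas-Casta\~no and J.~J.~L. Vel\'azquez, \emph{Analysis of a two-fluid Taylor--Couette flow with one non-Newtonian fluid}, J. Nonlinear Sci. \textbf{32} (2022); arXiv:2012.10734.

\bibitem{LV}
C.~Lienstromberg and J.~J.~L. Vel\'azquez, \emph{Long-time asymptotics and regularity estimates for weak solutions to a doubly degenerate thin-film equation in the Taylor--Couette setting}, Pure Appl. Anal. \textbf{6} (2024), 187--236; arXiv:2203.00075.

\bibitem{Lions}
J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Loj}
S.~{\L}ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in: Les \'Equations aux D\'eriv\'ees Partielles (Paris, 1962), CNRS, Paris, 1963, 87--89.

\bibitem{PV}
T.~Pernas-Casta\~no and J.~J.~L. Vel\'azquez, \emph{Analysis of a thin film approximation for two-fluid Taylor--Couette flows}, J. Differential Equations \textbf{269} (2020); arXiv:1905.13606.

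\bibitem{Riesz}
M.~Riesz, \emph{Sur les fonctions conjugu\'ees}, Math. Z. \textbf{27} (1928), 218--244.

\bibitem{Simon}
L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.

\end{thebibliography}

\end{document}
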